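# Quantum Search Around the Greedy Solution: A Provable Speedup for Knapsack Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Shallow quantum circuits biased towards the greedy solution have been observed to beat simple classical heuristics on small Knapsack instances. This paper develops two techniques that give a guarantee on every instance and a proven worst-case advantage over every classical algorithm. The first uses a few greedy scans to select $\tilde O(1/\varepsilon)$ items that can stand in for all the valuable ones. The second summarizes the remaining items at essentially the cost of estimating one sum. Given quantum access to the $n$ items, we obtain a $(1-\varepsilon)$-approximation with $\tilde O(\sqrt{n/\varepsilon})$ queries, whereas classical algorithms need $\Omega(n)$. Any approximation scheme with running time $\tilde O(n+\varepsilon^{-\sigma})$, $\sigma\ge1$, is improved to $\tilde O(\sqrt{n/\varepsilon}+\varepsilon^{-\sigma})$. With circuits of only $p\le\varepsilon\sqrt n$ rounds, the running time is $\tilde O(n/p)$. The query bound and the bounded-depth running time are optimal up to polylogarithmic factors.

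## 1 Introduction

In constrained optimization, an algorithm must search for a good solution while staying within an allowed set. The Knapsack Problem (KP), with one linear objective and one linear inequality, is the simplest hard example and a standard test for quantum optimization.

Van Dam, Eldefrawy, Genise and Parham [1] used the greedy ordering of the items to bias a depth-one quantum circuit. In simulations with $n=10$ items, it outperformed greedy algorithms and simulated annealing. They left larger instances and deeper circuits open. We ask whether a quantum algorithm guided by the greedy ordering can be *proved* to outperform classical algorithms, and how the advantage depends on size and depth.

### 1.1 Contributions

We give a quantum reduction from any KP instance to one with $O(\varepsilon^{-1}\log^3(1/\varepsilon))$ items, losing at most $\varepsilon$ in the approximation ratio. It has three consequences.

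1. The quantum query complexity of approximating KP is $\tilde\Theta(\min\{n,\sqrt{n/\varepsilon}\})$.
2. The additive term $n$ in the running time of the best approximation schemes, which is unavoidable classically, becomes $\sqrt{n/\varepsilon}$.
3. With circuits of depth $p\le\varepsilon\sqrt n$, the time complexity is $\tilde\Theta(n/p)$.

To our knowledge, these are the first sublinear-time multiplicative guarantees for KP that use only queries to individual items.

The results are asymptotic, and they require more hardware than [1]: the input and the working memory must be readable in superposition. If the input first has to be loaded item by item, that step takes linear time. The speedup also requires growing depth, and we show that this is unavoidable in our model.

### 1.2 Outline of Paper

Section 2 reviews earlier quantum heuristics and fixes the model. Section 3 gives selection and summation routines. Section 4 recalls KP and its approximation schemes. Section 5 proves the lower bounds and develops the two techniques. Section 6 combines them and compares the result with earlier algorithms. Section 7 concludes.

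## 2 Quantum Approximate Optimization

### 2.1 Heuristics for KP

The Quantum Approximate Optimization Algorithm (QAOA) [2] alternates a phase operation with a mixing operation. The variants in [1] start from a product state that smooths the greedy solution, in the spirit of warm starts [3]. They use either a single-qubit "hourglass" mixer or an entangling "copula" mixer.

Christiansen et al. [4] improved on the copula mixer for up to 20 items, but report that at larger sizes neither method beats greedy packing at the depths they tried. Mohseni et al. [5] ran the copula mixer on hardware with up to 150 qubits. All of these methods use a qubit for every item, and none has a proven speedup.

### 2.2 Circuits and Costs

Our circuits also alternate two operations, but they act on a register holding the *index* of an item. They prepare

$$\big(e^{-i\pi|s\rangle\langle s|}\,e^{-i\pi C}\big)^t|s\rangle ,$$

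where $|s\rangle$ is uniform and $C$ is the indicator of a set of marked indices. This is Grover's iteration, or equivalently QAOA with a Grover mixer [6] and a threshold phase operation [7]. An algorithm has *depth* $p$ if every circuit it runs has $t\le p$ rounds and is then fully measured.

A *query* returns the value and weight of item $i$, possibly in superposition over $i$. The *cost* of an algorithm counts queries, gates, classical operations and quantum reads of classically written memory. Each round has polylogarithmic cost and uses $O(1)$ queries.

Values and weights are at most $U$, a power of two, and $\tilde O$ hides factors polylogarithmic in $nU/\varepsilon$. Each subroutine is given a sufficiently small inverse-polynomial failure probability. We analyze the event that none fails, which has probability at least $2/3$, and abort any run that exceeds its stated cost.

### 2.3 Search and Counting

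Suppose that $m$ of $n$ indices are marked, and put $\sin^2\theta=m/n$. After $t$ rounds, a measurement gives a marked index with probability $\sin^2((2t+1)\theta)$, and all marked indices are equally likely [8].

When $m$ is unknown, give equal shares of time to $t=0,1,2,4,\dots$, up to $\min\{p,\sqrt n\}$. The largest of these with $(2t+1)\theta\le\pi/2$ has $2t+1=\Omega(\min\{p,1/\theta\})$. One success therefore costs $\tilde O(\sqrt{n/m}+n/(pm))$. Failing for time $\tilde O(\sqrt n+n/p)$ indicates that $m=0$. Unmarking each index as it is found and summing the costs gives the following.

**Fact A.** At depth $p$, a uniformly random set of $\min\{r,m\}$ marked indices can be drawn at cost $\tilde O(\sqrt{nr}+n/p)$.

We also use the counting algorithm of Aaronson and Rall, whose circuits consist only of Grover rounds.

**Fact B** [9]. If $m\ge1$ of $N$ indices are marked, then $m$ can be estimated to within $m/k$ using $\tilde O(k\sqrt{N/m})$ rounds in total.

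## 3 Extending Quantum Search

Throughout, membership tests, comparisons and summands must be computable in polylogarithmic time from an item and stored data.

### 3.1 Greedy Selection with Quotas

Let the items be totally ordered and divided into classes, each with a quota, and fix a bound $D$. For a set $S$, define $\mathrm{Sel}(S)$ by scanning $S$ in order. An item is kept if its class has not reached its quota and fewer than $D$ items have been kept.

This is the greedy basis of a matroid. Its query complexity is known from Dürr et al. [10] for quota one, and from Lee and Santha [11] in general. Since we also need bounds on time and depth, we give a proof by Clarkson's sampling method [12].

**Lemma 1.** At depth $p$, the set $\mathrm{Sel}(I)$ can be found at cost $\tilde O(\sqrt{nD}+n/p)$.

*Proof.* Count the items that precede $e$ in each class. The item $e$ is rejected exactly when the count in its own class reaches the quota, or when the counts, each capped at its quota, sum to at least $D$. Hence a rejected item stays rejected when more items are added. Deleting rejected items does not change the scan.

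Maintain a set $S$, initially empty, and let

$$V=\{e\in I\setminus S:\ e\in\mathrm{Sel}(S\cup\{e\})\}.$$

Membership in $V$ can be tested by binary search in sorted tables for $\mathrm{Sel}(S)$. In each iteration, use Fact A to draw a random $R\subseteq V$ of size $\min\{2D,|V|\}$, and add it to $S$. The new set $V'$ is contained in $V\setminus R$.

If $|V|>2D$, take a further random $e\in V\setminus R$. Given the set $R\cup\{e\}$, the item $e$ is uniform among its $2D+1$ members. At most $D$ of them belong to $\mathrm{Sel}(S\cup R\cup\{e\})$. Thus $\mathbb E|V'|\le|V|/2$, and logarithmically many iterations empty $V$ with high probability. At that point every item outside $S$ is rejected in $I$, so $\mathrm{Sel}(I)=\mathrm{Sel}(S)$. ∎

### 3.2 Summation

Let $F=\sum_i f_i$, where the $f_i$ are nonnegative integers of polylogarithmic length. Dyadic fractions are handled by scaling. The next bound is due to van Apeldoorn, Gribling and Nieuwboer [13]. We recall an argument that uses only the circuits above.

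**Lemma 2.** At unrestricted depth, $F$ can be estimated to within $F/k$ at cost $\tilde O(\sqrt{nk})$.

*Proof.* If $k\ge n$, read everything. Otherwise find the $k$ largest terms by Lemma 1, and let $M$ be the smallest of them. If $M=0$, we know $F$. If not, mark the pairs $(i,j)\in[n]\times[M]$ with $j\le f_i$. Their number is $m=\sum_i\min\{f_i,M\}\ge kM$, and $F-m$ is known from the listed terms. Fact B estimates $m$ to within $m/k\le F/k$ at cost $\tilde O(k\sqrt{n/k})$. ∎

At bounded depth we use threshold sampling [14] instead.

**Lemma 3.** At depth $p$ and cost $\tilde O(k\sqrt n+n/p)$, one can draw samples with the following property. For any fixed family of polynomially many sequences $g$ with $0\le g_i\le f_i$, the samples determine every $\sum_i g_i$ to within $F/k$.

*Proof.* Split the indices into blocks of size $b\le n$, as large as possible subject to Lemma 2, with $k=2$, using at most $p$ rounds on a block. If no such $b$ exists, then $p$ is polylogarithmic and we read everything. Twice the sum of the block estimates is a number $\hat F\in[F,3F]$. It costs $\tilde O(n/\sqrt b)=\tilde O(\sqrt n+n/p)$.

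For $f_i>0$, round $12k^2f_i/\hat F$ up to a power of two and cap it at 1 to obtain $\pi_i$. Mark $i$ with probability $\pi_i$, using a pairwise independent hash function. The estimator $\sum_{i\text{ marked}}g_i/\pi_i$ is unbiased, with variance at most

$$\sum_{i:\,0<\pi_i<1}\frac{g_i^2}{\pi_i}\le\frac{F\hat F}{12k^2}\le\frac{F^2}{4k^2}.$$

It errs by more than $F/k$ with probability at most $1/4$. More than $240k^2$ indices are marked with probability at most $1/10$, and in that case we record an arbitrary estimate. Otherwise Fact A lists them within the stated cost. Take the median over logarithmically many independent samples and apply a union bound. ∎

## 4 Knapsack Problem Background

### 4.1 Definitions

An instance consists of values $v_i$ and weights $w_i$ in $\{1,\dots,U\}$, and an integer capacity $c\le nU$. Write $v(X)$ and $w(X)$ for the totals over a set $X$. The optimum is $\mathrm{OPT}=\max\{v(X):w(X)\le c\}$. Items heavier than $c$ are treated as absent, and we assume that some item remains.

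An *$\varepsilon$-solution* is a feasible set $X$ together with a number $\hat v$ satisfying

$$(1-\varepsilon)\mathrm{OPT}\le\hat v\le v(X).$$

As $X$ may be large, we describe it by a short list of items and a threshold rule. Membership is then decided with one query, and Fact A lists $X$ at additional cost $\tilde O(\sqrt{n|X|}+n/p)$.

The *greedy order* is by decreasing ratio $r_i=v_i/w_i$, with ties broken by index. Let $\varphi_I(x)$ be the best value obtainable from the items in $I$ at capacity $x$ when fractions of items are allowed. It is attained by filling in greedy order. The function $\varphi_I$ is concave, nondecreasing and $U$-Lipschitz, with $\varphi_I(0)=0$. For the set of all items we write $\varphi$. At most one item is fractional, so $\mathrm{OPT}\le\varphi(c)\le2\,\mathrm{OPT}$.

### 4.2 Approximation Schemes for KP

**Classical schemes.** The division into large and small items, which we also use, goes back to Ibarra and Kim [15]. Chen, Lian, Mao and Zhang [16] and Mao [17] find a $(1-\varepsilon)$-approximation in time $\tilde O(n+\varepsilon^{-2})$.

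**Schemes based on convolution.** Suppose that the $(\min,+)$-convolution of two integer arrays of length $m$ can be computed with high probability in time $\tilde O(m^\rho)$, where $1<\rho<2$. Theorem 1 of the first version of [18] then gives a randomized scheme with running time $\tilde O(n+\varepsilon^{-1-\rho/2})$. Classically, this yields the exponent $1.981$.

The convolution routine is a black box there. Computing each entry by quantum minimum finding [19] gives $\rho=3/2$, and hence the exponent $7/4$. A revised version of [18] announces that the exponent $\rho$ transfers in full, which would give $3/2$. Our reduction applies to any of these schemes.

**Sublinear algorithms.** Ito, Kiyoshima and Yoshida [20] estimate the optimum in time independent of $n$. Their error is additive, and they assume a weighted sampling oracle.

## 5 Quantum Search for Knapsack Problems

### 5.1 Limitations of Classical and Shallow Algorithms

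**Proposition 4.** Let $\varepsilon\le1/4$ and $n\ge2$. Even with $U=2$, finding an $\varepsilon$-solution requires:

- $\Omega(n)$ classical queries;
- $\Omega(n/p+\sqrt n)$ queries at depth $p$;
- $\Omega(\min\{n,\sqrt{n/\varepsilon}\})$ quantum queries at any depth.

*Proof.* Given $z\in\{0,1\}^n$, put $w_i=1$, $v_i=1+z_i$ and $c=t$, where $1\le t\le\min\{1/(4\varepsilon),n/2\}$. If $z$ has $t$ ones, then $\hat v\ge2t-1/2$. If it has $t-1$ ones, then $\hat v\le2t-1$. So $\hat v$ distinguishes the two cases.

For $t=1$, this is the OR function on strings with at most one 1. It needs $\Omega(n)$ classical queries. Sun and Zheng [21, Theorem 1.2] show that it needs $\Omega(n/p+\sqrt n)$ queries when each quantum subroutine makes $O(p)$ of them. For general $t\le n/2$, distinguishing $t$ ones from $t-1$ needs $\Omega(\sqrt{nt})$ quantum queries [22]. Take the largest allowed $t$. ∎

The first two bounds also hold if only a list of packed items is required, since for $t=1$ one more query reveals its value. In particular, constant depth cannot give a sublinear algorithm.

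### 5.2 Greedy Prefixes

From now on, $P=1/\varepsilon\ge4$ is a power of two. The distinct integer keys $n\lfloor U^2r_i\rfloor+n-i$ decrease along the greedy order, because unequal ratios differ by at least $U^{-2}$. A prefix of a set $I$ is therefore described by one threshold.

**Lemma 5.** Given $I$, $x\ge0$ and $k\ge4$, logarithmically many sums with relative error $1/k$ suffice to find a prefix $J=\mathrm{Prefix}(I,x,k)$ with $w(J)\le x$. Either $J=I$, or adding the next item of $I$ brings the weight above $(1-2/k)x$. Consequently,

$$v(J)\ge\varphi_I\big((1-2/k)x\big)-\max_{i\in I}v_i. \tag{1}$$

*Proof.* Accept a threshold if the estimated weight of its prefix is at most $(1-1/k)x$. An accepted prefix weighs at most $x$, and a rejected one weighs more than $(1-2/k)x$. The empty prefix is accepted. If $I$ is rejected, binary search finds an accepted and a rejected threshold that are consecutive integers. Their prefixes differ by at most one item. Inequality (1) follows by filling in greedy order. ∎

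**The scale of the optimum.** Let $J=\mathrm{Prefix}([n],2c,4)$, and find $v_{\max}$ by Lemma 1. Then

$$\mathrm{OPT}\le v(J)+v_{\max}\le\varphi(2c)+\mathrm{OPT}\le5\,\mathrm{OPT}.$$

Estimate $v(J)$ with relative error $1/2$, double the estimate, add $v_{\max}$, and round up to a power of two. This gives $Z$ with

$$\mathrm{OPT}\le Z\le26\,\mathrm{OPT}.$$

Put $\delta=\varepsilon Z$. Call an item *large* if $v_i\ge\delta$, and *small* otherwise. A feasible set contains at most $P$ large items.

### 5.3 A Core for the Large Items

Restricting KP to a core of items is an idea of Balas and Zemel [23]. Deng, Jin and Mao [24], and later [16], showed that many distinct values among the efficient items allow inefficient items to be exchanged away. Their arguments use dense subset-sum theorems, and their decompositions are computed from the fully sorted input. We use the same principle to build a core from a few calls to Lemma 1. The exchange lemma we need has an elementary proof.

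Let $L$ be the least power of two with $L\ge2\log_2P$.

**Lemma 6.** Let $\mu$ be a power of two with $L\le\mu\le P$. Consider a collection of at least $6PL+P$ integers in $[P,2P)$, in which no value occurs more than $\mu$ times. For every integer $T\in[\mu P,2P^2]$, some subcollection has its sum in $(T-\mu,T]$.

*Proof.* We choose disjoint pairs of elements with differences $d_1,d_2,\dots$. Put $s_0=\mu$ and $s_j=s_{j-1}+d_j$. We require

$$(L/\mu)\,s_{j-1}\le d_j\le s_{j-1},$$

and we stop as soon as $s_j\ge2P$.

Suppose that fewer than $\mu/2$ pairs have been chosen and that the current value $s$ is below $2P$. At least $6PL$ elements are unused. Cover $[P,2P)$ by at most $3P/s$ intervals of $s$ consecutive integers. One interval contains at least $2Ls$ unused elements, and hence at least $2Ls/\mu$ distinct values. Its smallest and largest unused elements differ by at least $2Ls/\mu-1\ge Ls/\mu$ and by less than $s$. They form the next pair.

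Since $1+u\ge2^u$ on $[0,1]$, we have $\mu(1+L/\mu)^{\mu/2}\ge\mu2^{L/2}\ge2P$. So the process stops after at most $\mu/2$ pairs.

For every integer $y$ with $0\le y<s_j$, some subset of $d_1,\dots,d_j$ has its sum in $(y-\mu,y]$. For $j=0$, take the empty set. For $j\ge1$ and $y<s_{j-1}$, use induction directly. For $y\ge s_{j-1}$, take $d_j$ and apply induction to $y-d_j\in[0,s_{j-1})$.

Now take the smaller element of every pair. Their sum is less than $\mu P\le T$. Add unpaired elements until the next one would make the sum exceed $T$. At most $2P$ are added, so the supply suffices, and the remaining deficit $y$ is below $2P$. Switching suitable pairs to their larger element raises the sum by an amount in $(y-\mu,y]$. ∎

**Construction.** Divide the large items into *groups* with $v_i\in[a,2a)$, for $a=\delta,2\delta,\dots,Z$. Within a group, put

$$q_i=\lfloor Pv_i/a\rfloor\in[P,2P).$$

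Items with equal $q_i$ form a class. Order the group by decreasing $q_i/w_i$, with ties broken by index. Within a class, lighter items then come first. For each group, do the following.

1. For each power of two $\mu\in[L,P]$, compute $A_\mu=\mathrm{Sel}(\text{group})$ with all quotas equal to $\mu$ and with $D=8PL$.
2. Let $A=\bigcup_\mu A_\mu$, and let $n_q$ be the number of its items in class $q$.
3. Select the first $\max\{4n_q,2L\}$ items of each class $q$, or the whole class if it is smaller.

The *core* $K$ consists of the items selected in step 3, over all groups. The set $A$ meets each class in an initial segment, so $A\subseteq K$. Each group contributes at most $4|A|+2LP=O(P\log^2P)$ items. Hence $|K|=O(P\log^3P)$. Step 3 is one more call to Lemma 1, so the total cost at depth $p$ is $\tilde O(\sqrt{n/\varepsilon}+n/p)$.

**Lemma 7.** For every set $X$ of at most $P$ large items, there is $X'\subseteq K$ with $w(X')\le w(X)$ and $v(X')\ge(1-\tfrac32\varepsilon)v(X)$.

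*Proof.* It suffices to treat one group. Write $q(\cdot)$ for the sum of the $q_i$ over a set. If $X$ has $m_q$ items in class $q$, replace them by the first $m_q$ items of that class. This preserves $q(X)$ and does not increase the weight.

We perform one exchange for each class with $m_q>\max\{4n_q,2L\}$. No exchange increases the $q$-sum. That sum is initially below $2P^2$, so the current set always has fewer than $2P$ items.

For such a class, let $\mu$ be the least power of two with $\mu\ge L$ and $\mu>n_q$. Then $\mu\le\max\{L,2n_q\}$, so $2\mu<m_q\le P$. Let $e$ be the $\mu$-th item of the class. It is not in $A_\mu$, because $\mu>n_q$. The quota cannot have rejected it. Therefore $A_\mu$ consists of $8PL$ items, all preceding $e$. At least $8PL-2P\ge6PL+P$ of them lie outside the current set.

Let $E$ consist of the items in positions $\mu+1,\dots,m_q$ of the class. They are still present, since only this exchange removes items of class $q$. We have $\mu P\le q(E)\le2P^2$. By Lemma 6, there is a set $H\subseteq A_\mu$, disjoint from the current set, with

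$$q(E)-\mu<q(H)\le q(E).$$

The items of $H$ precede $e$, and those of $E$ follow it. Thus

$$w(H)\le\frac{w_e}{q_e}\,q(H)\le\frac{w_e}{q_e}\,q(E)\le w(E).$$

Replace $E$ by $H$. The weight does not increase, and the $q$-sum falls by less than $\mu<m_q/2$.

The final set $X'$ lies in $K$ and satisfies $q(X')\ge q(X)-|X|/2$. Rounding loses less than $a/P$ per item of $X$, and $a|X|\le v(X)$. Hence

$$v(X')\ge\frac aP\,q(X')\ge v(X)-\frac{3a|X|}{2P}\ge\Big(1-\frac32\varepsilon\Big)v(X).\qquad∎$$

### 5.4 A Profile for the Small Items

Let $I=\mathrm{Prefix}(\text{small items},4c,4)$. Either $I$ contains all small items, or $w(I)>2c-c=c$. So on $[0,c]$, the function $\varphi_I$ equals the fractional optimum of all small items. Moreover, $v(I)\le\varphi(4c)\le8Z$.

We do not know in advance how much capacity the large items will leave. We therefore need the whole function $\varphi_I$, and estimating it separately at many points would be too expensive. Instead we estimate the second differences of its dual function, which shrink at finer scales. Related multilevel ideas appear in quantum parametric integration [25].

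**Lemma 8.** One can find a set $\Lambda\ni0$ of $\tilde O(1/\varepsilon)$ nonnegative numbers, and numbers $g_\lambda\ge0$, such that $\psi(x)=\min_{\lambda\in\Lambda}(\lambda x+g_\lambda)$ satisfies

$$\varphi_I(x)\le\psi(x)\le\varphi_I(x)+6\delta\qquad(x\ge0).$$

The cost is $\tilde O(\sqrt{n/\varepsilon})$ at unrestricted depth, and $\tilde O(\sqrt n/\varepsilon+n/p)$ at depth $p$.

*Proof.* By linear programming duality,

$$\varphi_I(x)=\min_{\lambda\ge0}\big(\lambda x+G(\lambda)\big),\qquad G(\lambda)=\sum_{i\in I}(v_i-\lambda w_i)^+ .$$

The function $G$ is convex and at most $8Z$. It is linear on $[0,1/U]$ and zero on $[U,\infty)$.

*Second differences.* Put $u=\log_2U$. The $2u$ intervals $[2^j,2^{j+1}]$ covering $[1/U,U]$ have level 0, and halving an interval raises its level by one. For an interval $[\lambda_1,\lambda_2]$, define

$$\tau=\frac{G(\lambda_1)+G(\lambda_2)}2-G\Big(\frac{\lambda_1+\lambda_2}2\Big)=\sum_{i\in I:\ \lambda_1<r_i<\lambda_2}\frac{w_i}2\min\{r_i-\lambda_1,\lambda_2-r_i\}. \tag{2}$$

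This is a sum of nonnegative terms, so Lemma 2 applies to it. At level $\ell$ inside $[2^j,2^{j+1}]$, each term is at most $w_i2^{j-\ell}/4\le2^{-\ell}v_i/4$. Summing over the at most $2u2^\ell$ intervals of level $\ell$, and then applying Cauchy–Schwarz, gives

$$\sum\tau\le2^{1-\ell}Z,\qquad\sum\sqrt\tau\le2\sqrt{uZ}. \tag{3}$$

On an interval, the chord of $G$ minus $G$ is concave and vanishes at the endpoints. It is therefore at most $2\tau$. So restricting the minimization of $\lambda x+G(\lambda)$ to the two endpoints raises the minimum over that interval by at most $2\tau$.

*Unrestricted depth.* Put $h=2\log_2P+4$ and $\xi=\delta/h$. Use Lemma 2 with $k=8hP$ to estimate $G$ to within $\xi$ at 0 and at all level-0 endpoints. Then process each level-0 interval recursively.

1. Obtain an estimate $\hat\tau\in[\tau/2,3\tau/2]$.
2. If $\hat\tau\le\xi$, stop. In this case $\tau\le2\xi$.
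3. Otherwise, estimate $\tau$ again with $k=\lceil2\hat\tau/\xi\rceil$, so that the error is at most $\xi$. Use (2) to estimate $G$ at the midpoint, and process both halves.

An interval that is split has $\tau>2\xi/3$. By (3), its level satisfies $2^\ell<3hP\le2^h$, so $\ell<h$. Its parameter satisfies $k\le5\tau/\xi$. Summing over all split intervals gives

$$\sum\sqrt k\le2h\sqrt{5uZ/\xi}=\tilde O(\varepsilon^{-1/2}).$$

This also bounds the number of split intervals. The total cost is therefore $\tilde O(\sqrt{n/\varepsilon})$.

The error at a midpoint is at most the larger endpoint error plus $\xi$. Hence every error is at most $(h+1)\xi$. Let $\Lambda$ consist of the points at which $G$ was estimated, and let $g_\lambda$ be the estimate plus $(h+1)\xi$. Then $G\le g\le G+2(h+1)\xi$ on $\Lambda$. Unsplit intervals have $2\tau\le4\xi$, so

$$\varphi_I\le\psi\le\varphi_I+(2h+6)\xi\le\varphi_I+6\delta .$$

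*Depth $p$.* Let $\Lambda$ consist of 0 and all endpoints at level $\log_2P$. By (3), each interval at this level has $2\tau\le4\delta$. Apply Lemma 3 once, with $f_i=v_i$ on $I$ and $k=8P$. It estimates every $G(\lambda)$, $\lambda\in\Lambda$, to within $\delta$. The estimates are evaluated by sorting each sample by ratio and taking prefix sums. Adding $\delta$ to them gives $G\le g\le G+2\delta$, and the claim follows. ∎

**Placeholder items.** For $0\le t\le t_{\max}=\lfloor\psi(c)/\delta\rfloor=O(P)$, let

$$x_t=\min\{x\ge0:\psi(x)\ge t\delta\}=\max\Big\{0,\ \max_{0<\lambda\in\Lambda}\frac{t\delta-g_\lambda}{\lambda}\Big\}.$$

This sequence starts at 0 and is nondecreasing and convex. An upper-envelope computation finds it in time $\tilde O(P)$.

Create $t_{\max}$ *placeholder* items, each of value $\delta$, with weights $x_t-x_{t-1}$. Round these weights down to multiples of a power of two, fine enough that the total change is at most $\delta/U$. By convexity:

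- the first $t$ placeholders weigh at most $x_t$;
- any $t$ placeholders weigh at least $x_t-\delta/U$.

## 6 Analysis and Results

### 6.1 The Algorithm

1. Compute $Z$, $\delta$ and $I$.
2. Compute the core $K$ and the placeholders. With capacity $c$, they form the *reduced instance*.
3. Solve the reduced instance by any method. Let $Y\subseteq K$ be the real items chosen.
4. Compute $J=\mathrm{Prefix}(I,c-w(Y),2P)$.
5. Output $X=Y\cup J$. Estimate $v(X)$ with relative error $\varepsilon$, and divide the estimate by $1+\varepsilon$ to obtain $\hat v$.

In step 3, placeholders of weight zero are packed immediately. Scaling makes the remaining data integers of polylogarithmic length.

**Theorem 9.** For every KP instance and every $\varepsilon\in(0,1/4]$, the algorithm, run with a suitable constant multiple of $\varepsilon$, has the following properties with probability at least $2/3$.

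1. The reduced instance has $O(\varepsilon^{-1}\log^3(1/\varepsilon))$ items.
2. If step 3 achieves approximation ratio $\alpha$, then $X$ is feasible and $v(X)\ge\hat v\ge(\alpha-\varepsilon)\mathrm{OPT}$.
3. Apart from step 3, the algorithm uses $\tilde O(\sqrt{n/\varepsilon})$ queries and has cost $\tilde O(\sqrt{n/\varepsilon}+1/\varepsilon)$.
4. At any depth $p\ge1$, the cost apart from step 3 is $\tilde O(n/p+\sqrt n/\varepsilon)$.

*Proof.* The size bound was shown in Section 5. Apart from Lemma 8 and the computation of the placeholders, the algorithm makes polylogarithmically many selections with $D=\tilde O(P)$ and summations with $k=O(P)$. The costs therefore follow from Lemmas 1–3 and 8.

*The reduced optimum is large.* Apply Lemma 7 to the large items of an optimal solution. The resulting set $X'\subseteq K$ loses at most $\frac32\delta$ in value. Put $x=c-w(X')$. The small items of the optimal solution fit into capacity $x$, so their value is at most $\varphi_I(x)\le\psi(x)$. The first $\lfloor\psi(x)/\delta\rfloor$ placeholders also fit, and their value exceeds $\psi(x)-\delta$. Hence the reduced optimum is at least $\mathrm{OPT}-3\delta$.

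*Little is lost in step 4.* Suppose that step 3 chooses $Y$ and $t$ placeholders, and put $x=c-w(Y)$. Then $x\ge\max\{0,x_t-\delta/U\}$. The Lipschitz property and Lemma 8 give

$$\varphi_I(x)\ge\varphi_I(x_t)-\delta\ge t\delta-7\delta .$$

Lemma 5 gives $w(J)\le x$, so $X$ is feasible. By (1), concavity, and $\varphi_I(x)\le2Z$,

$$v(J)\ge(1-\varepsilon)\varphi_I(x)-\delta\ge\varphi_I(x)-3\delta\ge t\delta-10\delta .$$

Combining the two parts and using $\delta\le26\varepsilon\,\mathrm{OPT}$, we obtain

$$v(X)\ge\alpha(\mathrm{OPT}-3\delta)-10\delta\ge(\alpha-338\varepsilon)\mathrm{OPT}.$$

Finally, $(1-2\varepsilon)v(X)\le\hat v\le v(X)$. Running the algorithm with a power of two between $\varepsilon/680$ and $\varepsilon/340$ proves the claim. ∎

**Corollary 10.**

1. The quantum query complexity of finding an $\varepsilon$-solution is $\tilde\Theta(\min\{n,\sqrt{n/\varepsilon}\})$.
2. Any classical or quantum approximation scheme with cost $\tilde O(n+\varepsilon^{-\sigma})$, $\sigma\ge1$, yields one with cost $\tilde O(\sqrt{n/\varepsilon}+\varepsilon^{-\sigma})$. This is optimal up to polylogarithmic factors when $n\ge\varepsilon^{1-2\sigma}$.
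3. For $1\le p\le\varepsilon\sqrt n$, the optimal cost at depth $p$ is $\tilde\Theta(n/p)$.

*Proof.* Apply Theorem 9 with $\varepsilon/2$, and solve the reduced instance with ratio $1-\varepsilon/2$. Step 3 makes no queries. If $n<1/\varepsilon$, we may instead read the whole input. This gives the first two upper bounds.

For the third, use the classical scheme of [16] in step 3. The assumption on $p$ implies $\varepsilon^{-2}\le\sqrt n/\varepsilon\le n/p$. The lower bounds are those of Proposition 4. ∎

### 6.2 Comparison with Earlier Algorithms

| Algorithm | Ratio | Cost |
|---|---|---|
| Biased QAOA and successors [1, 4, 5] | measured empirically | $\Omega(n)$ |
| Classical schemes [16–18] | $1-\varepsilon$ | $\tilde O(n+\varepsilon^{-\sigma})$, and $\Omega(n)$ is necessary |
| [18] with quantum convolution | $1-\varepsilon$ | $\tilde O(n+\varepsilon^{-\sigma})$ |
| **This paper, depth $p\le\varepsilon\sqrt n$** | $1-\varepsilon$ | $\tilde\Theta(n/p)$ |
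| **This paper, unrestricted depth** | $1-\varepsilon$ | $\tilde O(\sqrt{n/\varepsilon}+\varepsilon^{-\sigma})$ |

In the last row, $\sigma=2$ follows from [16], and $\sigma=7/4$ follows from the theorem of [18] stated in Section 4.2. The full transfer announced in the revised version of [18] would give $\sigma=3/2$. For each $\sigma$, the new bound is never worse than the old one, up to polylogarithmic factors. It is polynomially better once $n$ is polynomially larger than $\varepsilon^{-\sigma}$.

The copula heuristic of [1] reached mean ratios between 0.979 and 0.993 on five distributions at $n=10$. Corollary 10 gives any fixed ratio below 1, on every instance, at cost $\tilde O(\sqrt n)$. Using only [16] in step 3, it gives ratio $1-n^{-1/3}$ at cost $\tilde O(n^{2/3})$. Asymptotically, this is less than the cost of computing the greedy warm start.

Theorem 9 also applies to the depth-one heuristics themselves. Used in step 3, they need only $O(\varepsilon^{-1}\log^3(1/\varepsilon))$ qubits, however large $n$ is. Whatever ratio they achieve on the reduced instance carries over with a loss of at most $\varepsilon$.

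## 7 Conclusions and Future Work

With coherent access to the items, quantum search guided by the greedy order approximates KP faster than any classical algorithm can in the worst case. Up to polylogarithmic factors, depth $p\le\varepsilon\sqrt n$ saves a factor of exactly $p$, and unrestricted depth attains the optimal number of queries.

Two gaps remain. We have not determined the optimal cost for depths between $\varepsilon\sqrt n$ and $\sqrt{n/\varepsilon}$. We also do not know whether the reduced instance can be solved in quantum time $\tilde O(1/\varepsilon)$, which would make the running time optimal for all $n\ge1/\varepsilon$. It would also be interesting to find similar cores for problems with several linear constraints.
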